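\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A direct construction of indivisible ultrametric extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A metric space is indivisible if each colouring of its points with finitely many colours admits a monochromatic isometric copy of the space. Delhomm\'e, Laflamme, Pouzet and Sauer proved that the countable subspaces of indivisible ultrametric spaces are exactly the countable ultrametric spaces with no strictly increasing sequence of balls, and that the indivisible extension can be chosen countable, spec-endogeneous and with no new distances. We give a short self-contained proof, in which the extension is defined by a single formula.
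\end{abstract}

\maketitle

\section*{Introduction}

Call a metric space $\M:=(M,d)$ \emph{indivisible} if, whenever $M=M_0\cup M_1$, it has an isometric copy inside $M_0$ or inside $M_1$. The notion goes back to Fra\"{\i}ss\'e's work on relations \cite{Fra}. For metric spaces it gained attention through the link between Ramsey theory and topological dynamics \cite{KPT}. Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS1}, and independently Nguyen Van Th\'e \cite{NVT}, showed that a countable ultrametric Urysohn space is indivisible precisely when its set of distances is dually well ordered. The four authors went on to prove in \cite[Theorem 7]{DLPS2} that a countable ultrametric space has a countable indivisible ultrametric extension if and only if it has no infinite strictly increasing sequence of balls, and that the extension can then be taken spec-endogeneous and with the same spectrum. (References to \cite{DLPS1,DLPS2,NVT} follow the arXiv versions.) We give a simpler proof of this result, which is Theorem \ref{thm:main} below.

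The obvious candidate for an extension is the Urysohn space $\omega^{[V]}$ of finitely supported maps from $V$ to $\omega$, where $V$ is the set of non-zero distances of $\M$. It may be divisible, because $V$ need not be dually well ordered even when the distances from each single point are. The proof in \cite{DLPS2}, the only one we know of, overcomes this in several stages. It passes to the submonoid of $\omega^{[V]}$ generated by a copy of $\M$ and shows that its tree of balls is still well founded. It then builds a second space, the path extension, out of finite unions of chains of balls, and transfers the addition to that space. Finally it applies a characterization of the spec-endogeneous hereditarily indivisible spaces.

None of these stages is needed here. We write $V$ as an increasing union of dually well ordered sets $V_n$, and keep those $x\in\omega^{[V]}$ for which
\[
x(r)\neq 0\ \Longrightarrow\ r\in V_n,\quad\text{where } n=\sum_{s>r}x(s).
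\]
The non-zero distances from any one point of this subspace lie in a single $V_n$, so the condition on balls is immediate. On the other hand, making the coordinate $x(r)$ large both moves $x$ away from finitely many given points and makes any prescribed $V_n$ available below $r$. As a result, one extension lemma embeds $\M$, proves endogeneity and produces monochromatic copies.

This subspace is the new ingredient. The arguments applied to it are adapted from earlier work. Translations are used as embeddings in \cite[Section 3]{DLPS2}. Our large sets are modelled on the sets of \cite[Section 3.2]{NVT} that are not small in any ball they meet, and point-by-point extensions appear there and in \cite[Section 2]{DLPS2}. The device of gluing embeddings of maximal balls comes from \cite{DLPS1} and \cite[Theorem 6]{DLPS2}; see also \cite{NVT}. No result of these papers is assumed.

Section 1 contains the terminology and the known argument for the necessity of the condition on balls. In Section 2 we define the spaces and prove that they are spec-endogeneous and indivisible. The theorem is deduced in Section 3.

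\section{Ultrametric spaces, balls and indivisibility}

Let $\M:=(M,d)$ be a metric space and $a\in M$. A \emph{ball} is a set $B(a,r):=\{x:d(a,x)<r\}$ with $r>0$, or a set $B'(a,r):=\{x:d(a,x)\le r\}$ with $r\ge0$. In particular, singletons are balls. The \emph{spectrum of $a$} is $\Spec(\M,a):=\{d(a,x):x\in M\}$, and the \emph{spectrum} $\Spec(\M)$ is the union of the spectra of the points. We write $\Spec^+$ for a spectrum with $0$ removed. An \emph{embedding} is a distance-preserving map, and subsets carry the induced metric. A set of reals is \emph{dually well ordered} if it contains no infinite strictly increasing sequence.

\subsection{Balls and spectra}
The space $\M$ is \emph{ultrametric} if $d(x,z)\le\max\{d(x,y),d(y,z)\}$ for all $x,y,z$. We use three standard consequences of this inequality.
\begin{enumerate}[(U1)]
\item If $d(x,y)\le d(x,z)$, then $d(x,z)=\max\{d(x,y),d(y,z)\}$. In particular, $d(x,y)<d(x,z)$ implies $d(y,z)=d(x,z)$.
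\item If $d(x,y)=r$, then the spectra of $x$ and $y$ have the same elements in $[r,\infty)$.
\item Each point of a ball is a center of it, and two balls are nested or disjoint. If $B$ and $C$ are disjoint balls, then $d$ is constant on $B\times C$.
\end{enumerate}

\begin{lemma}\label{lem:balls}
An ultrametric space has no infinite strictly increasing sequence of balls if and only if the spectrum of each of its points is dually well ordered.
\end{lemma}

\begin{proof}
If $r_0<r_1<\cdots$ lie in the spectrum of $a$, the balls $B'(a,r_n)$ increase strictly. Conversely, given balls $B_0\subsetneq B_1\subsetneq\cdots$, pick $a\in B_0$ and $b_n\in B_{n+1}\setminus B_n$. Since $a$ is a center of every $B_n$, the distances $d(a,b_n)$ increase strictly.
\end{proof}

\subsection{Indivisibility}
The next lemma is \cite[Lemma 2.10]{DLPS1}. The colouring by annuli that proves it is also found in \cite[Section 3.1]{NVT}.

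\begin{lemma}\label{lem:nec}
In an indivisible ultrametric space, the spectrum of each point is dually well ordered.
\end{lemma}

\begin{proof}
Suppose that $r_n:=d(a,b_n)$ increases strictly, and let $\rho:=\sup_n r_n\le\infty$. The relation $d(x,y)<\rho$ is an equivalence. Choose a representative in each class, and let $c(x)$ be that of the class of $x$. Colour $x$ by the parity of
\[
k(x):=\min\{n: d(x,c(x))\le r_n\}.
\]
Let $f$ be any embedding of the space into itself. All the points $f(b_n)$ are equivalent to $f(a)$, so they have the representative $c:=c(f(a))$. For $n>k(f(a))$ we have $d(f(a),c)<r_n=d(f(a),f(b_n))$. By (U1), $d(f(b_n),c)=r_n$, so $k(f(b_n))=n$. Thus both colours occur on the range of $f$, and the space is not indivisible.
\end{proof}

\section{A family of endogeneous indivisible spaces}

\subsection{The spaces}
\begin{definition}
A \emph{scale} is a sequence $V_0\subseteq V_1\subseteq\cdots$ of countable, dually well ordered subsets of $(0,\infty)$ whose union $V$ has a largest element $D$, with $D\in V_0$.
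\end{definition}

Fix a scale. Let $\omega^{[V]}$ be the countable set of maps $x:V\to\omega$ whose support $\supp(x):=\{r:x(r)\ne0\}$ is finite, with the ultrametric
\[
d(x,y):=\max\{r\in V:x(r)\ne y(r)\}\qquad(x\neq y).
\]
Thus $d(x,y)\le r$ means that $x$ and $y$ agree above $r$, and each translation $x\mapsto x+z$ preserves distances. Let $\one_r$ be the characteristic function of $\{r\}$. For $x\in\omega^{[V]}$ and $r\geq 0$, put
\[
w_r(x):=\sum_{s>r}x(s),\qquad S(x):=\{r\in V: r\in V_{w_r(x)}\}.
\]

\begin{definition}
The \emph{space of the scale} is $\HH:=(H,d)$, where
\[
H:=\{x\in\omega^{[V]}:\supp(x)\subseteq S(x)\}.
\]
\end{definition}

Note that $H$ contains the zero map, and that $D\in V_0\subseteq S(x)$ for every $x$.

\begin{lemma}\label{lem:basic}
Let $x\in H$ and $r\in V$.
\begin{enumerate}[(a)]
\item $V_{x(r)}\cap(0,r)\subseteq S(x)\subseteq V_{w_0(x)}$.
\item If $r\in S(x)$ and $m<\omega$, then $y\mapsto y+m\one_r$ embeds the ball $B'(x,r)$ of $\HH$ into itself.
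\item $\Spec^+(\HH,x)=S(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $w_s(x)\ge x(r)$ for $s<r$, and $w_s(x)\le w_0(x)$ for all $s$.

(b) Let $y\in H$ with $d(x,y)\le r$, and let $z:=y+m\one_r$. Since $w_r(y)=w_r(x)$, we have $r\in S(y)$. Since $z\ge y$ pointwise, we have $S(y)\subseteq S(z)$. Hence $\supp(z)\subseteq\supp(y)\cup\{r\}\subseteq S(z)$, so $z\in H$. Finally, $z$ agrees with $x$ above $r$.

(c) If $s\in S(x)$, then $x+\one_s$ lies in $H$ by (b), and is at distance $s$ from $x$. Conversely, let $y\in H$ and $d(x,y)=s>0$. One of $x(s),y(s)$ is non-zero, so $s$ belongs to $S(x)$ or to $S(y)$. As $w_s(x)=w_s(y)$, it belongs to both.
\end{proof}

By (a), (c) and Lemma \ref{lem:balls}, \emph{$\HH$ has no infinite strictly increasing sequence of balls.}

\subsection{Endogeneity}
The following notions are taken from \cite{DLPS2}.

\begin{definition}\label{def:endo}
A \emph{local spec-embedding} from $\E:=(E,d)$ into $\M$ is an embedding $f$ of a subset $A$ of $E$ into $\M$ such that $\Spec(\E,a)\subseteq\Spec(\M,f(a))$ for all $a\in A$. The space $\M$ is \emph{spec-endogeneous} if each local spec-embedding from $\M$ into $\M$ with finite domain extends to an embedding of $\M$ into itself.
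\end{definition}

The finiteness of the domain is left implicit in \cite{DLPS2}; see Remark \ref{rem:finite}.

\begin{definition}
A subset $X$ of $H$ is \emph{large} if it is non-empty and, for all $x\in X$ and $r\in S(x)$, the values $y(r)$ with $y\in X\cap B'(x,r)$ are unbounded.
\end{definition}

By Lemma \ref{lem:basic}(b), $H$ itself is large.

\begin{lemma}\label{lem:ext}
Let $X\subseteq H$ be large. Let $\E$ be a countable ultrametric space such that each set $\Spec^+(\E,u)$ is contained in some $V_n$. Then each local spec-embedding $f$ from $\E$ into $\HH$, with finite (possibly empty) domain and with range in $X$, extends to an embedding of $\E$ into $X$.
\end{lemma}

\begin{proof}
Let $A$ be the domain of $f$ and let $u\in E\setminus A$. Since $E$ is countable, it is enough to find $y\in X$ such that setting $f(u):=y$ again gives a local spec-embedding. Fix $n$ with $\Spec^+(\E,u)\subseteq V_n$.

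If $A$ is empty, use largeness to choose $y\in X$ with $y(D)\ge n$. Then $V_n\subseteq S(y)$, by Lemma \ref{lem:basic}(a) and since $D\in S(y)$, so $y$ is as required.

Otherwise, let $a$ be a point of $A$ nearest to $u$, and let $r:=d(u,a)$. Then $r\in\Spec^+(\E,a)\subseteq S(f(a))$. By largeness, there is $y\in X\cap B'(f(a),r)$ such that
\[
y(r)\ge n\qquad\text{and}\qquad y(r)>f(b)(r)\ \text{ for all } b\in A.
\]

\emph{Distances.} For every $b\in A$ we have $d(y,f(b))\ge r$, and in particular $d(y,f(a))=r$. Also $d(u,b)\ge r$. Applying (U1) in both spaces gives
\[
d(y,f(b))=\max\{r,d(f(a),f(b))\}=\max\{r,d(a,b)\}=d(u,b).
\]

\emph{Spectra.} Let $s\in\Spec^+(\E,u)$. If $s<r$, then $s\in V_{y(r)}\cap(0,r)\subseteq S(y)$. If $s\ge r$, then $s$ lies in the spectrum of $a$ by (U2), hence in that of $f(a)$, hence in that of $y$ by (U2) again.
\end{proof}

By Lemma \ref{lem:basic}(a) and (c), we may take $\E:=\HH$ in Lemma \ref{lem:ext}. So $\HH$ embeds into each of its large subsets and, taking $X:=H$, we see that $\HH$ is spec-endogeneous.

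\subsection{Indivisibility}
A metric space is \emph{hereditarily indivisible} if the space and all its balls are indivisible.

\begin{theorem}\label{thm:scale}
The space $\HH$ of a scale is countable, spec-endogeneous and hereditarily indivisible.
\end{theorem}

\begin{proof}
Only the last property remains to be proved. Let $H=H_0\cup H_1$. Call a ball $B$ \emph{good} if there is an embedding $\varphi_B:B\to B\cap H_0$, and let $G$ be the union of the good balls. The singletons of $H_0$ are good, so $X:=H\setminus G$ is contained in $H_1$.

As there is no infinite strictly increasing sequence of balls, every good ball lies in a maximal one. By (U3), the maximal good balls partition $G$, and the union of the corresponding maps $\varphi_B$ is an embedding $\varphi:G\to H_0$. If $X$ is empty, $\varphi$ embeds $\HH$ into $H_0$. If not, $\HH$ embeds into $X\subseteq H_1$, by Lemma \ref{lem:ext} and the following claim.

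\begin{claim}
If $X$ is non-empty, it is large.
\end{claim}

\noindent\textbf{Proof of the Claim.}
Let $x\in X$, $r\in S(x)$ and $B:=B'(x,r)$. Suppose that, for some $m$, we have $y(r)<m$ for all $y\in X\cap B$. By Lemma \ref{lem:basic}(b), the translation $y\mapsto y+m\one_r$ then embeds $B$ into $B\cap G$. A good ball that meets $B$ does not contain $x$, so it is contained in $B$. Therefore $\varphi$ maps $B\cap G$ into $B\cap H_0$. Composing the two maps shows that $B$ is good, which contradicts $x\notin G$. \hfill$\square$

\medskip
Thus the space of every scale is indivisible. To finish, we check that a ball $B$ of $\HH$ with more than one point is isometric to such a space. Pick $x\in B$. Since $S(x)$ is dually well ordered, there is a largest distance $r\in S(x)$ from $x$ to a point of $B$, and $B=B'(x,r)$. Let $k:=w_r(x)$. The sets $V_{k+n}\cap(0,r]$, $n<\omega$, form a scale with union $V':=V\cap(0,r]$. If $y\in\omega^{[V]}$ agrees with $x$ above $r$, then $w_s(y)=k+w_s(y_{\restriction V'})$ for all $s\in V'$. Hence $y\mapsto y_{\restriction V'}$ is an isometry from $B$ onto the space of this scale.
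\end{proof}

\section{Indivisible extensions}

\begin{theorem}[Delhomm\'e, Laflamme, Pouzet and Sauer]\label{thm:main}
For a countable ultrametric space $\M$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\M$ embeds into some indivisible ultrametric space.
\item $\M$ has no infinite strictly increasing sequence of balls.
\item $\M$ embeds into a countable, spec-endogeneous, hereditarily indivisible ultrametric space whose spectrum is $\Spec(\M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). An embedding can only enlarge the spectrum of a point, so (i) implies (ii) by Lemmas \ref{lem:nec} and \ref{lem:balls}.

Assume (ii). If $\M$ has at most one point, it is its own extension. Otherwise, list its points as $a_0,a_1,\dots$, allowing repetitions, and put
\[
V_n:=\Spec^+(\M,a_0)\cup\dots\cup\Spec^+(\M,a_n).
\]
By Lemma \ref{lem:balls}, $V_n$ is a finite union of dually well ordered sets, so it is dually well ordered. The largest element of $V_0$ is also the largest element of $V:=\bigcup_nV_n=\Spec^+(\M)$, because $d(a_i,a_j)\le\max\{d(a_0,a_i),d(a_0,a_j)\}$. So $(V_n)_{n<\omega}$ is a scale. Let $\HH$ be its space.

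Lemma \ref{lem:ext}, applied to $\E:=\M$, $X:=H$ and the empty map, embeds $\M$ into $\HH$. All non-zero distances of $\HH$ lie in $V$, so $\Spec(\HH)=\Spec(\M)$. The remaining properties in (iii) are given by Theorem \ref{thm:scale}.
\end{proof}

\begin{remark}\label{rem:finite}
Definition \ref{def:endo} is the one actually used in \cite{DLPS2}, where endogeneity is proved by extending maps with finite domain. With infinite domains allowed, the theorem would fail already for a two-point space. Indeed, an indivisible space $\E$ with spectrum $\{0,1\}$ is infinite, and a bijection from $E\setminus\{u\}$ onto $E$ is a local spec-embedding that cannot be extended to $u$.
\end{remark}

\end{document}
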